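\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Cl}{\mathbb{C}_\ell}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\El}{E_\lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\hS}{\widehat{\mathfrak{S}}}
\newcommand{\BdR}{B_{\mathrm{dR}}^+}
\newcommand{\Dst}{D_{\mathrm{st}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Wv}{\mathrm{W}_v}
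\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\congss}{\equiv_{\mathrm{ss}}}
\newcommand{\simeqss}{\simeq_{\mathrm{ss}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\LARGE A direct proof of the Ozeki--Taguchi\\[4pt] congruence criterion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
Ozeki and Taguchi showed that, for $\ell$ beyond an explicit bound, a
congruence between two suitable $\ell$-adic representations of a number
field forces their semisimplifications on a fixed decomposition group to
agree. We prove this with the same hypotheses and the same constant,
without tame inertia weights and without quoting integral $p$-adic Hodge
theory. The local input comes from a factorization of the period matrix,
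obtained from a geometric series and a compactness argument.
\end{abstract}

\section{Introduction}

Fix number fields $K$ and $E$ and a finite place $v$ of $K$, whose residue
field has $q_v$ elements. Write $G_K\supset G_v\supset I_v$ for the
absolute Galois group of $K$ and its decomposition and inertia groups at
$v$. Let $\ell$ be a prime with $v\nmid\ell$, let $u$ and $\lambda$ be
places of $K$ and $E$ above $\ell$, and let $f_\lambda$ be the residue
degree of $\lambda$ over $\ell$. Representations are continuous and
finite-dimensional.

Fix integers $n,e\geq1$. For a real number $b\geq0$, let $\Rep(b)$ be the
set of $n$-dimensional $\El$-linear representations of $G_K$ which are

\smallskip\noindent
-- semistable at $v$, that is, unipotent on $I_v$,\\
-- $E$-integral at $v$ (Definition \ref{def:int}),\\
-- semistable over a finite extension of $K_u$ whose ramification index
over $\Ql$ divides $e$, with Hodge--Tate weights in $[0,b]$, and\\
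-- of type (G) (Definition \ref{def:G}).

\smallskip\noindent
This is the set $\Rep^{\mathrm{(G)}}_{E,\lambda,n}(K;u,b,e,v)$ of Ozeki
and Taguchi \cite{OT}. Put
$$
C_0:=2\binom{n}{\lfloor n/2\rfloor}q_v^{nb},\qquad
C:=\max\bigl\{e^2b+1,\ C_0^{[E:\Q]/f_\lambda}\bigr\}.
$$
Replacing $f_\lambda$ by $1$ gives an upper bound for $C$ that depends
only on $[E:\Q]$, $n$, $b$, $e$ and $q_v$. Our aim is a simpler proof of
their main result.

\begin{theorem}[{\cite[Thm.~1.1]{OT}}]\label{thm:main}
Let $\ell>C$, $V\in\Rep(b)$ and $V'\in\Rep((\ell-2)/e^2)$. Suppose that
$V\congss V'\pmod\lambda$ on $G_u$ and on $G_v$. Then $V\simeqss V'$ on
$G_v$.
\end{theorem}

The notation $V\congss V'\pmod\lambda$ means that the reductions modulo
$\lambda$ of stable lattices have the same Jordan--H\"older factors for
the group in question, with multiplicities. The notation $V\simeqss V'$
means that $V$ and $V'$ themselves do.

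The proof also gives the two variants in \cite{OT}. Below, $\Wv$ denotes
the multi-set of Weil weights (Definition \ref{def:W}).

\begin{theorem}[{\cite[Thms.~1.2, 1.3]{OT}}]\label{thm:var}
{\rm(i)} If semistability at $v$ is dropped from the hypotheses of
Theorem \ref{thm:main}, one still has $\Wv(V)=\Wv(V')$.

{\rm(ii)} Theorem \ref{thm:main} holds for $\ell>\max\{e^2b+1,C_0\}$ if
the congruence on $G_v$ is replaced by a congruence modulo $\ell\cO_E$
between the characteristic polynomials of Frobenius at $v$.
\end{theorem}

As in \cite{OT}, we first bound the weights of $V'$ and then apply a gap
principle at $v$. The second step is elementary. The difficulty lies in
the first, which amounts to the following local statement.

\begin{theorem}\label{thm:local}
Let $L/\Ql$ be a finite extension of ramification index $e_L$, and let
$r\geq0$ be an integer with $e_Lr\leq\ell-2$. Let $V,V'$ be semistable
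$\Ql$-linear representations of $G_L$ with Hodge--Tate weights in $[0,r]$.
If $V\congss V'\pmod\ell$, then the Hodge--Tate weights of $V$ and of
$V'$ have the same sum.
\end{theorem}

In \cite{OT} this is deduced from theorems of Caruso \cite{Ca} and
Caruso--Savitt \cite{CS} on tame inertia weights. Those rest on Breuil's
construction of strongly divisible lattices \cite{Br}, on the abelian
category of torsion Breuil modules, on the classification of its simple
objects, and on the computation of their Galois representations. All of
this is replaced here by Lemma \ref{lem:deg} and Section \ref{sec:per}.
We assume only the field of norms and the basic facts on period rings
stated in 3.1 and 3.2.

Several ideas are borrowed. Lemma \ref{lem:deg} is the familiar
$\varphi$-module form of Raynaud's uniqueness theorem \cite{Ra}; see
\cite{CL}, and see \cite{Ko} for another use of torsion Kisin modules in
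place of finite flat group schemes. The module $\fM$ built in 3.4 is
Kisin's. He constructs it in greater generality \cite{Ki}, by successive
modifications on the open unit disc (following Berger \cite{Be2}) and
Kedlaya's slope theory. Iterations on lattices like that in 3.3 occur in
\cite{La} and \cite{Br}, and Genestier and Lafforgue \cite{GL} use one to
avoid slope theory. These works start from a weakly admissible filtered
module. The shortcut taken here is to iterate on the period matrix of a
representation already known to be semistable. One norm estimate then
bounds the iterates, and the finiteness of the residue field provides a
limit.

Section \ref{sec:wt} recalls the definitions and attaches a degree to
certain representations modulo $\ell$. Section \ref{sec:per} computes
this degree from the period matrix. The theorems are proved in Section
\ref{sec:proof}.

\section{Weights}\label{sec:wt}

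\noindent{\it 2.1. Weil weights.}
The definitions in 2.1 and 2.2 are those of \cite{OT}. Fix a lift
$\sigma_v\in G_v$ of the $q_v$-th power Frobenius. A {\it $q_v$-Weil
integer of weight $w$} is an algebraic integer all of whose complex
conjugates have absolute value $q_v^{w/2}$. Taking the norm to $\Q$ shows
that $w\geq0$.

\begin{definition}\label{def:W}
A $\Ql$-linear representation $V$ of $G_v$ has {\it type (W)} if the
eigenvalues of $\sigma_v$ are $q_v$-Weil integers. Their weights form the
multi-set $\Wv(V)$.
\end{definition}

\begin{definition}\label{def:int}
An $\El$-linear representation $V$ of $G_v$ is {\it $E$-integral} if, over
every finite extension of $K_v$ whose inertia group acts unipotently, the
$\El$-linear characteristic polynomial of a Frobenius lift lies in
$\cO_E[t]$.
\end{definition}

\head{2.2. Hodge--Tate weights.}
We write $\HT_u(V)$ for the multi-set of Hodge--Tate weights of a
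$\Ql$-linear Hodge--Tate representation of $G_u$, normalized so that
$\Ql(1)$ has weight $1$. Restriction to an open subgroup preserves it. The
sum of a multi-set is denoted by $\Sigma$.

\begin{definition}\label{def:G}
A representation $V$ of $G_K$ has {\it type (G)} if it has type (W) at
$v$, is Hodge--Tate at $u$, and satisfies
$\Sigma(\Wv(V))=2\Sigma(\HT_u(V))$.
\end{definition}

For an $\El$-linear $V$ of dimension $n$, both multi-sets refer to the
underlying $\Ql$-linear representation, so they have $n[\El:\Ql]$
elements.

\head{2.3. Degrees modulo $\ell$.}
From here to the end of Section \ref{sec:per}, $L$ is a finite extension
of $\Ql$ with residue field $k$, ramification index $e_L$ and uniformizer
$\pi$. Let $R=\varprojlim_{x\mapsto x^\ell}\cO_{\Cl}$ be Fontaine's
valuation ring of characteristic $\ell$. Choose
$\varpi=(\pi,\pi^{1/\ell},\dots)\in R$, and let $G_\infty\subset G_L$ be
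its stabilizer. Put $F=k((\varpi))$, with valuation $\ord$ normalized by
$\ord\varpi=1$. By the theory of the field of norms \cite{Wi},
$\mathrm{Frac}\,R$ contains a separable closure $F^{\mathrm{sep}}$ of
$F$, and its action there identifies $G_\infty$ with
$\Gal(F^{\mathrm{sep}}/F)$.

For an $\Fl$-linear representation $U$ of $G_L$ of dimension $d$, put
$$
D(U):=(U\otimes_{\Fl}F^{\mathrm{sep}})^{G_\infty}.
$$
By Galois descent, $D(U)$ has dimension $d$ over $F$ and $D$ is exact.
The $\ell$-th power map of $F^{\mathrm{sep}}$ induces a semilinear
operator $\varphi$ on $D(U)$, whose matrix $A$ in any basis is invertible.
Call a basis {\it small} if both $A$ and $\varpi^{\ell-2}A^{-1}$ have
entries in $k[[\varpi]]$.

\begin{lemma}\label{lem:deg}
Suppose that $D(U)$ has a small basis.

{\rm(i)} The integer $\deg U:=\ord\det A$ is the same for all small bases.

{\rm(ii)} If $U'\subset U$ is a subrepresentation, then $D(U')$ and
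$D(U/U')$ have small bases, and $\deg U=\deg U'+\deg U/U'$.
\end{lemma}

\begin{proof}
(i) Let $Q\in\GL_d(F)$ be the transition matrix between two small bases,
so that $\varphi(Q)=A^{-1}QA'$. If $m$ is the least order of an entry of
$Q$, then $\ell m\geq m-(\ell-2)$, and hence $m\geq0$. By symmetry
$Q\in\GL_d(k[[\varpi]])$, so $\ord\det A=\ord\det A'$.

(ii) A change of basis in $\GL_d(k[[\varpi]])$ preserves smallness. We may
therefore assume that the first basis vectors span $D(U')$. Then $A$ and
$A^{-1}$ are block triangular, and the diagonal blocks give the assertion.
\end{proof}

The next proposition, proved in Section \ref{sec:per}, supplies small
bases when $e_Lr\leq\ell-2$.

\begin{proposition}\label{prop:basis}
Let $V$ be a semistable $\Ql$-linear representation of $G_L$ whose
Hodge--Tate weights $h_1,\dots,h_d$ lie in $\{0,\dots,r\}$, and put
$h=\sum h_i$. Let $T$ be a stable lattice in the dual of $V$. Then
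$D(T/\ell T)$ has a basis in which the matrix $\bar A$ of $\varphi$
satisfies
$$
\bar A,\ \varpi^{e_Lr}\bar A^{-1}\in\Mat_d(k[[\varpi]]),\qquad
\ord\det\bar A=e_Lh.
$$
\end{proposition}

\section{Period matrices}\label{sec:per}

\noindent{\it 3.1. Rings.}
For the following standard material, see \cite[Ch.~1]{FF} and
\cite[\S\S1--2]{Be}. Give $R$ the absolute value
$|(x_0,x_1,\dots)|=|x_0|$, where $|\ell|=1/\ell$. For each real $s>0$,
$$
\Bigl|\sum_{i\gg-\infty}\ell^i[a_i]\Bigr|_s:=\max_i\,\ell^{-i}|a_i|^s
$$
is a multiplicative norm on $W(R)[1/\ell]$. The completion for this family
of norms is the ring
$B^+=\bigcap_m\varphi^m(B_{\mathrm{cris}}^+)\subset\BdR$, on which
$\varphi$ is bijective. Each $|\cdot|_s$ remains a multiplicative norm on
$B^+$, and so extends to its fraction field. For $x\in B^+$,
\begin{equation}\label{eq:norm}
|\varphi(x)|_s=|x|_{\ell s},\qquad |x|_s\ \text{is non-increasing in }s.
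\end{equation}
The norm of a matrix will be the maximum of the norms of its entries.

Put $z=[\varpi]$, $\fS=W(k)[[z]]\subset W(R)$ and $L_0=W(k)[1/\ell]$. The
closure of $\fS[1/\ell]$ in $B^+$ is the ring $\cH$ of power series over
$L_0$ that converge on the open unit disc, with
$|\sum a_iz^i|_s=\max|a_i|\ell^{-is/e_L}$. It is fixed by $G_\infty$, and
$\varphi(z)=z^\ell$.

Let $\xi\in W(k)[z]$ be the Eisenstein polynomial of $\pi$, multiplied by
a unit so as to have constant term $\ell$. Its leading term gives
$|\xi|_s\geq\ell^{-s}$. It generates the kernel of Fontaine's surjection
$\theta:W(R)\to\cO_{\Cl}$, and it is a uniformizer of $\BdR$. The
$\xi$-adic completion of $\fS[1/\ell]$ is $\hS=L[[z-\pi]]\subset\BdR$. We
have
\begin{equation}\label{eq:facts}
B^+\cap\xi\BdR=\xi B^+,\qquad
W(R)=\{x\in B^+:\ |x|_s\leq1\text{ for all }s\}.
\end{equation}
To check the non-trivial inclusions, approximate $x\in B^+$ by
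$x_m\in W(R)[1/\ell]$ with $|x-x_m|_{1/m}\leq1/m$. If $\theta(x)=0$, then
$\theta(x_m)\to0$. After $\ell$-adically small corrections, $\xi$ divides
$x_m$, and $x_m/\xi$ converges. If instead $|x|_s\leq1$ for all $s$, the
terms of $x_m$ with $i<0$ have norm $|\cdot|_s$ at most $\ell^{1-ms}$ once
$ms\geq1$. So $x$ is a limit of elements of $W(R)$, which is complete.

Finally, put
$$
\Pi_m:=\prod_{i=0}^{m-1}\frac{\varphi^i(\xi)}{\ell},\qquad
\Pi:=\lim_m\Pi_m\in\cH,\qquad\text{so that}\quad
\Pi=\frac{\xi}{\ell}\,\varphi(\Pi).
$$
Up to units, the $\varphi^i(\xi)$ are Eisenstein polynomials of distinct
degrees. They therefore generate distinct maximal ideals of $\cH$.

\begin{lemma}\label{lem:free}
A finitely generated $\fS$-module $\Lambda$ is free if it has no
$\ell$-torsion and $\Lambda/\ell\Lambda$ has no $z$-torsion.
\end{lemma}

\begin{proof}
Lift a $k[[z]]$-basis of $\Lambda/\ell\Lambda$. The lifts generate
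$\Lambda$ by Nakayama's lemma. Every relation among them is $\ell$ times
another relation, so there is no non-zero relation.
\end{proof}

\head{3.2. The period matrix.}
Let $V$ and $T$ be as in Proposition \ref{prop:basis}. Fix a basis of $T$,
and use it to write elements of $T\otimes B$ as column vectors, for any
$\Z_\ell$-algebra $B$. Recall that $B_{\mathrm{st}}$ is the polynomial
ring over $B_{\mathrm{cris}}$ in a variable $\log z$. This variable is
fixed by $G_\infty$, is multiplied by $\ell$ under $\varphi$, and maps to
$\log(z/\pi)\in\hS$ in $\BdR$. The $d$-dimensional $L_0$-space
$\Dst=(T\otimes B_{\mathrm{st}})^{G_L}$ has the following basic
properties (\cite{Fo}; for the first, see also \cite[\S\S1.2, 3]{Be}):

\smallskip\noindent
-- it lies in $T\otimes B^+[\log z]$, because the $h_i$ are non-negative;\\
-- it is stable under $\varphi$ and $d/d(\log z)$, and the determinant of
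$\varphi$ has $\ell$-adic valuation $h$;\\
-- if $(y_i)$ is a basis of $L\otimes_{L_0}\Dst$ adapted to the Hodge
filtration, with $y_i$ of degree $h_i$, then $(\xi^{-h_i}y_i)$ is a basis
of $T\otimes\BdR$.

\smallskip
Let the columns of $\widetilde Y$ be a basis of $\Dst$. Let $\Phi$ and $N$
be the matrices of $\varphi$ and $d/d(\log z)$ in this basis. Define
$Y\in\Mat_d(B^+)$ to be the constant term of the polynomial
$\widetilde Y$. Its columns are $G_\infty$-invariant elements of
$T\otimes B^+$, and
\begin{equation}\label{eq:Y}
\varphi(Y)=Y\Phi,\qquad \det\Phi\in\ell^hW(k)^\times.
\end{equation}
The third property shows that $\widetilde Y$ lies in the double coset
$$
\Omega:=\GL_d(\BdR)\cdot\diag(\xi^{h_1},\dots,\xi^{h_d})\cdot\GL_d(\hS).
$$
The matrix $N$ is nilpotent, and $\widetilde Y=Y\exp(N\log z)$ by Taylor's
formula. Hence $Y\in\Omega$ as well.

\head{3.3. Factorization.}
We remove the zeros of $\det Y$ at $\xi,\varphi(\xi),\dots$ one at a time.
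A single step is as follows.

\begin{lemma}\label{lem:step}
Let $M\in\Mat_d(B^+)\cap\Omega$ and $a\in\xi^h\fS^\times$. Then $M=M'A$
with $M'\in\Mat_d(B^+)$, $A\in\Mat_d(\fS)$, $\det A=a$, and
$|M'|_s\leq\ell^{rs}|M|_s$ for all $s$.
\end{lemma}

\begin{proof}
The module $\Lambda=\{f\in\fS^d:\ Mf\in\xi^r(\BdR)^d\}$ contains
$\xi^r\fS^d$, and $\Lambda/\ell\Lambda$ embeds in $k[[z]]^d$. By Lemma
\ref{lem:free}, $\Lambda=Q\fS^d$ for some $Q\in\Mat_d(\fS)$, and
$A:=\xi^rQ^{-1}$ has entries in $\fS$. In particular $\det Q$ is a unit
times a power of the prime element $\xi$. Since $M\in\Omega$, we have
$(\fS^d/\Lambda)[1/\ell]\simeq\bigoplus_i\hS/\xi^{r-h_i}\hS$, so the
exponent is $rd-h$. After multiplying one column of $Q$ by a unit, we get
$\det A=a$. Now $M'=\xi^{-r}MQ$ has entries in $B^+$ by \eqref{eq:facts}.
The bound follows from $|Q|_s\leq1$ and $|\xi|_s\geq\ell^{-s}$.
\end{proof}

\begin{proposition}\label{prop:factor}
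One has $Y=XZ$ with $X\in\Mat_d(W(R)[1/\ell])$, $Z\in\Mat_d(\cH)$ and
$\det Z=\Pi^h$.
\end{proposition}

\begin{proof}
Starting from $X_0=Y$ and $Z_0=1$, we construct factorizations
$$
Y=X_mZ_m,\qquad X_m\in\Mat_d(B^+),\quad Z_m\in\Mat_d(\fS[1/\ell]),\quad
\det Z_m=\Pi_m^h.
$$
Given the $m$-th one, $\varphi(X_m)=Y\Phi\,\varphi(Z_m)^{-1}$ lies in
$\Omega$, because $\xi$ does not divide $\varphi(\Pi_m)$. By
\eqref{eq:Y} we may apply Lemma \ref{lem:step} with
$a=(\xi/\ell)^h\det\Phi$. It gives $\varphi(X_m)=X_{m+1}A_m$, and we put
$Z_{m+1}=A_m\varphi(Z_m)\Phi^{-1}$.

By the lemma and \eqref{eq:norm}, we have
$|X_{m+1}|_s\leq\ell^{rs}|X_m|_{\ell s}$. Therefore, for $s\geq\ell^{-m}$,
\begin{equation}\label{eq:bound}
|X_m|_s\ \leq\ |X_m|_{\ell^{-m}}\ \leq\
\ell^{\,r(\ell^{-1}+\dots+\ell^{-m})}|Y|_1\ \leq\
c:=\ell^{\,r/(\ell-1)}|Y|_1.
\end{equation}
So the sequence $Z_m=\Pi_m^h\adj(Y^{-1}X_m)$ is bounded for each
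$|\cdot|_s$, where $\adj$ denotes the adjugate matrix. As $L_0$ is locally
compact, a diagonal argument gives a subsequence along which every Taylor
coefficient converges. The bound for $|\cdot|_{s/2}$ makes the tails
uniformly small for $|\cdot|_s$. Thus the subsequence converges to some
$Z\in\Mat_d(\cH)$, with $\det Z=\Pi^h\neq0$.

Along this subsequence $X_m=YZ_m^{-1}$ is Cauchy for every $|\cdot|_s$.
Its limit $X\in\Mat_d(B^+)$ satisfies $Y=XZ$, and $|X|_s\leq c$ for all
$s$ by \eqref{eq:bound}. By \eqref{eq:facts}, the entries of $X$ lie in
$W(R)[1/\ell]$.
\end{proof}

\head{3.4. Proof of Proposition \ref{prop:basis}.}
Put
$$
\fM:=Y\cdot\cH[1/\Pi]^d\,\cap\,W(R)^d\ =\ X\cdot\cH[1/\Pi]^d\,\cap\,W(R)^d.
$$
By the first description, $\fM$ is a $\varphi$-stable $\fS$-submodule of
$(T\otimes W(R))^{G_\infty}$, and $\fM/\ell\fM$ embeds in $T\otimes R$. We
use the second to show that $\fM$ is finitely generated. Let $Xf\in\fM$,
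with $f\in\cH[1/\Pi]^d$.

First, $f$ has no poles. For $i\geq0$ put
$\theta_i=\theta\circ\varphi^{-i}:B^+\to\Cl$. Its kernel on $\cH$ is the
maximal ideal generated by $\varphi^i(\xi)$. By \eqref{eq:Y}, the element
$$
\varphi^{-i}(\det X)\,\varphi^{-i}(\Pi)^h=\varphi^{-i}(\det Y)
\in L_0^\times\det Y
$$
has valuation exactly $h$ in $\BdR$. Since $\xi$ divides
$\varphi^{-i}(\Pi)$, the matrix $\theta_i(X)$ is invertible. Suppose that
$g=\Pi^jf\in\cH^d$ with $j\geq1$. Applying $\theta_i$ to $Xg=\Pi^j(Xf)$
gives $\theta_i(g)=0$ for all $i$. Hence every $\Pi_m$ divides $g$, and in
the limit $\Pi$ divides $g$. Descending on $j$, we get $f\in\cH^d$.

Second, $f$ is bounded. For $s\leq1$, \eqref{eq:norm} gives
$$
|f|_s\leq|\adj X|_s\,/\,|\det X|_s\leq c^{d-1}/\,|\det X|_1.
$$
Letting $s\to0$, we obtain a bound for the Taylor coefficients of $f$ that
is independent of $f$.

Consequently $\ell^jX\fS^d\subset\fM\subset\ell^{-j}X\fS^d$ for some $j$.
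By Lemma \ref{lem:free}, $\fM$ is free, with basis the columns of $XQ$ for
some $Q\in\GL_d(\fS[1/\ell])$. The matrix $A\in\Mat_d(\fS)$ of $\varphi$
in this basis satisfies
$$
A=Q^{-1}Z\,\Phi\,\varphi(Z)^{-1}\varphi(Q),\qquad
A^{-1}=\varphi(Q)^{-1}\varphi(Z)\,\Phi^{-1}\,Y^{-1}XQ.
$$
We have $\det Q\in\ell^{\Z}\fS^\times$ and
$\det Z/\varphi(\det Z)=(\xi/\ell)^h$. So the first formula gives
$\det A\in\xi^h\fS^\times$. In the second, every factor other than
$Y^{-1}$ has entries in $\BdR$, and so does $\xi^rY^{-1}$. Hence
$\xi^rA^{-1}$ has entries in $\fS[1/\xi]\cap\BdR=\fS$. Modulo $\ell$, the
element $\xi$ is a unit times $\varpi^{e_L}$. The reduction $\bar A$
therefore has the required properties.

The basis of $\fM$ reduces to $d$ vectors of $T\otimes R$ which are
$G_\infty$-invariant and linearly independent over $F$. Each row
$x=(x_1,\dots,x_d)$ of their matrix satisfies
$(x_1^\ell,\dots,x_d^\ell)=x\bar A$. This system has invertible Jacobian
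over $F$, so the $x_i$ lie in $F^{\mathrm{sep}}$. The $d$ vectors thus
form a basis of $D(T/\ell T)$, in which $\varphi$ has matrix $\bar A$.
\qed

\section{Proof of the theorems}\label{sec:proof}

The last ingredient is the gap principle of \cite[\S3]{OT}, whose proof we
recall.

\begin{lemma}\label{lem:gap}
Let $P,P'\in\cO_E[t]$ be monic of degree $n$. Suppose that the roots of
each are $q_v$-Weil integers whose weights have sum at most $2nb$. If
$P\equiv P'$ modulo an ideal of $\cO_E$ of norm greater than
$C_0^{[E:\Q]}$, then $P=P'$.
\end{lemma}

\begin{proof}
The weights are non-negative. So in every complex embedding, the product
of any subfamily of the roots of $P$, or of $P'$, has absolute value at
most $q_v^{nb}$. A coefficient $a$ of $P-P'$ then has all its conjugates
bounded by $C_0$, and $|N_{E/\Q}(a)|\leq C_0^{[E:\Q]}$. The norm of the
ideal divides $N_{E/\Q}(a)$, so $a=0$.
\end{proof}

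\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $T,T'$ be stable lattices in the duals of $V,V'$, and let $h,h'$ be
the two sums of weights. As $e_Lr\leq\ell-2$, the bases given by
Proposition \ref{prop:basis} are small. The representations $T/\ell T$ and
$T'/\ell T'$ have the same Jordan--H\"older factors. By Lemma
\ref{lem:deg},
$$
e_Lh=\deg(T/\ell T)=\deg(T'/\ell T')=e_Lh',
$$
and so $h=h'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:var}]
Let $L$ be the compositum of the two given extensions of $K_u$ over which
$V$ and $V'$ become semistable. Comparing degrees over the maximal
unramified extension of $\Ql$ gives $e_L\leq e^2$. Put
$r=\lfloor(\ell-2)/e^2\rfloor$. Hodge--Tate weights are integers and
$e^2b<\ell-1$, so those of both $V$ and $V'$ lie in $[0,r]$.

For a stable $\cO_{\El}$-lattice $T$, the module $T/\ell T$ is a
successive extension of $e(\El/\Ql)$ copies of $T/\lambda T$. Hence the
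$\Ql$-linear representations of $G_L$ underlying $V$ and $V'$ satisfy
$V\congss V'\pmod\ell$. Theorem \ref{thm:local} and type (G) now give
\begin{equation}\label{eq:weights}
\Sigma(\Wv(V'))=\Sigma(\Wv(V))=2\Sigma(\HT_u(V))\leq2nb\,[\El:\Ql].
\end{equation}

Let $P,P'$ be the $\El$-linear characteristic polynomials of $\sigma_v$ on
$V,V'$. They lie in $\cO_E[t]$. When $I_v$ acts unipotently, this is
Definition \ref{def:int} for $K_v$ itself. For Theorem \ref{thm:var}(i),
Grothendieck's theorem \cite[Appendix]{ST} gives an open subgroup $J$ of
$I_v$ acting unipotently on $V\oplus V'$, and we may take $J$ normal in
$G_v$. We then apply the definition to the fixed field of
$J\cdot\overline{\langle\sigma_v\rangle}$. This is a finite extension of
$K_v$ with inertia group $J$ and Frobenius lift $\sigma_v$.

The $\Ql$-linear characteristic polynomial of $\sigma_v$ on $V$ is the
product of the $[\El:\Ql]$ conjugates of $P$. Conjugate Weil integers have
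the same weight. So $\Wv(V)$ consists of $[\El:\Ql]$ copies of the weights
of the roots of $P$, and likewise for $V'$. By \eqref{eq:weights}, $P$ and
$P'$ satisfy the weight condition of Lemma \ref{lem:gap}. They are
congruent modulo $\lambda$, which has norm $\ell^{f_\lambda}$, or, in
Theorem \ref{thm:var}(ii), modulo $\ell\cO_E$, which has norm
$\ell^{[E:\Q]}$. In either case the norm exceeds $C_0^{[E:\Q]}$. Hence
$P=P'$, and so $\Wv(V)=\Wv(V')$.

Finally, if $I_v$ acts unipotently, it acts trivially on the
semisimplifications of $V$ and $V'$ as representations of $G_v$. Since
$\sigma_v$ topologically generates $G_v/I_v$, these are determined by $P$
and $P'$. Thus $V\simeqss V'$ on $G_v$.
\end{proof}

\begin{remark}
The same proof allows $e^2$ to be replaced by $e$, both in the constants
and in the range of weights of $V'$. Take $r=\lfloor(\ell-2)/e\rfloor$. If
$r=0$, the inequality $e_Lr\leq\ell-2$ is trivial. If $r\geq1$, then
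$e<\ell$, so the two extensions are tamely ramified over $\Ql$ and $e_L$
divides $e$.
\end{remark}

\end{document}
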